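\documentclass[12pt,reqno]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}
\usepackage[margin=2.0cm]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Aut{\operatorname{Aut}}
\def\im{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
Every sofic shift is covered by a shift of finite type to which all of its automorphisms lift. We show that this theorem of Krieger does not extend to Smale spaces, even if the cover may be any sofic shift of any entropy. Hence sofically presented systems do not in general have canonical presentations in Krieger's sense, a matter left open by Kopra and Salo. For an Anosov diffeomorphism of an infra-nilmanifold, we determine exactly which commuting homeomorphisms lift to some sofic cover. We also list the hyperbolic toral automorphisms that have a canonical cover. The obstruction is a nowhere dense invariant set attached to every sofic cover of an expansive system.
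\end{abstract}

\title{Lifting automorphisms of Smale spaces to sofic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Smale spaces are Ruelle's topological model for hyperbolic dynamics \cite{Rue}. Bowen's Markov partitions express an irreducible Smale space as a factor of a shift of finite type \cite{Bow1}. The expansive factors of shifts of finite type are Fried's finitely presented systems \cite{Fri}, and the zero dimensional ones are the sofic shifts.

A Markov partition involves many choices. For sofic shifts the choices can be avoided: Krieger constructed a cover by a shift of finite type such that conjugacies between sofic shifts lift to conjugacies between their covers \cite{Kri}. Further covers of this kind are studied by Thomsen \cite{Tho}. Kopra and Salo introduced sofically presented systems, which include the finitely presented ones, and among their open problems is the extent to which these systems have canonical presentations \cite{KS}. The purpose of this paper is to show that, in Krieger's sense of the word, they do not, and to describe the failure exactly for all known Anosov diffeomorphisms.

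A \emph{sofic cover} of $(X,\varphi)$ is a factor map $\pi:(Y,\sigma)\to(X,\varphi)$ with $Y$ sofic. We do not assume that $Y$ is irreducible or that $\pi$ is finite-to-one. A \emph{lift} of an automorphism $g$ of $(X,\varphi)$ is a surjective sliding block code $G$ making the following diagram commute:
\begin{equation}\label{eq:lift}
\begin{CD}
Y @>G>> Y\\
@V\pi VV @VV\pi V\\
X @>g>> X.
\end{CD}
\end{equation}
We call the cover \emph{canonical} if every automorphism has a lift. Any construction of covers that is natural with respect to conjugacies produces covers with this property.

Some automorphisms lift for simple reasons: powers of $\varphi$, automorphisms of finite order, and products of such maps on a product of systems. Our main result says that on nilmanifolds there are essentially no others.

\begin{thm}\label{thm:main}
Let $A$ be a hyperbolic automorphism of a nilmanifold $M$ with rational Lie algebra $\fn$, and let $g$ be a homeomorphism of $M$ commuting with $A$. The following are equivalent:
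\begin{enumerate}
\item $g$ has a lift to some sofic cover of $(M,A)$;
\item $g$ lifts to an automorphism of a finite-to-one, almost one-to-one cover by an irreducible shift of finite type; and
\item there are $m\geq1$, a decomposition $\fn=\fn_1\oplus\dots\oplus\fn_r$ into $A$-invariant ideals, and integers $n_1,\dots,n_r$ such that $g^m$ is an automorphism of the nilmanifold acting as $A^{n_i}$ on $\fn_i$.
\end{enumerate}
\end{thm}

By the theorem of Franks and Manning \cite{Fra,Man}, this applies to every Anosov diffeomorphism of a nilmanifold. Infra-nilmanifolds are treated in Corollary \ref{cor:infra}. For tori we obtain a complete list.

\begin{thm}\label{thm:tori}
A hyperbolic toral automorphism has a canonical sofic cover if and only if its characteristic polynomial is a product of distinct irreducible polynomials over $\Q$, each of which is quadratic, cubic with exactly one real root, or quartic with no real root.
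\end{thm}

For instance, no hyperbolic automorphism of $\T^3$ with real eigenvalues has a canonical cover. Theorem \ref{thm:main} can also be read as a statement about cellular automata. Multiplication by $2$ is a reversible cellular automaton on base $6$ expansions. In contrast, an irreducible $\Z^2$-action of rank two on a torus, with a hyperbolic generator, is never a factor of the action generated by a shift and a surjective cellular automaton in such a way that the shift covers this generator.

The closest earlier arguments are Bowen's. He used the boundary of a Markov partition to produce closed invariant sets \cite{Bow3}, and to show that minimal sets of Axiom A diffeomorphisms are zero dimensional \cite{Bow2}. It is a familiar observation that, for this reason, the scarcity of invariant sets for higher rank actions \cite{Ber} rules out a common Markov partition. For an infinite-to-one cover, however, the images of cylinder sets may overlap in open sets, and there is no partition whose boundary could be used. We use instead the points at which the cover fails to be open along stable sets. Their backward orbits accumulate on a nowhere dense set, because a sofic shift has only finitely many predecessor sets. This also gives obstructions in situations where invariant sets are plentiful, see Examples \ref{ex:shear} and \ref{ex:BS}.

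Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:critical} constructs the invariant set of a sofic cover. In Section \ref{sec:obstruction} we use it to prove that (1) implies (3) in Theorem \ref{thm:main}, and in Section \ref{sec:construction} we construct lifts using fibre products. Section \ref{sec:canonical} contains the proof of Theorem \ref{thm:tori} and several examples. Section \ref{sec:outlook} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Our references are \cite{LM} for symbolic dynamics, \cite{AH,Put} for Smale spaces, and \cite[Chapter 5]{CG} for nilmanifolds.

\subsection{Expansive systems and Smale spaces}

A \emph{system} $(X,\varphi)$ is a homeomorphism of a compact metric space $(X,d)$, and $\Aut(X,\varphi)$ is the group of homeomorphisms commuting with $\varphi$. The system is \emph{expansive} with constant $c>0$ if $d(\varphi^nx,\varphi^nx')\leq c$ for all $n\in\Z$ implies $x=x'$. We write
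\[
d^+(x,x')=\sup_{n\geq0}d(\varphi^nx,\varphi^nx'),\qquad W^s_\ep(x)=\{x'\in X\mid d^+(x,x')\leq\ep\},
\]
and define $W^u_\ep(x)$ in the same way using $\varphi^{-1}$. If $g\in\Aut(X,\varphi)$, then uniform continuity of $g^{-1}$ gives, for each $\ep>0$, an $\ep'>0$ such that
\begin{equation}\label{eq:balls}
W^s_{\ep'}(gx)\subseteq g(W^s_\ep(x))\quad\text{for all }x\in X.
\end{equation}
A \emph{stable path} is a nonconstant map $[0,1]\to X$ that is continuous for $d^+$. We denote by $\alpha(x)$ the set of limit points of $\varphi^{-n}x$ as $n\to+\infty$.

Smale spaces are expansive and have the shadowing property. Anosov diffeomorphisms and shifts of finite type are Smale spaces. We call a factor map \emph{almost one-to-one} if the points with exactly one preimage form a residual set.

\begin{thm}[\cite{Bow1,Bow2}]\label{thm:Bowen}
A transitive Anosov diffeomorphism has a finite-to-one, almost one-to-one cover by a shift of finite type.
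\end{thm}

\begin{thm}[{\cite[Theorems 2.4.2 and 2.2.8]{Put}}]\label{thm:fibre}
If $X_1$, $X_2$ and $X$ are Smale spaces and $\pi_i:X_i\to X$ are continuous equivariant maps, then the fibre product $\{(x_1,x_2)\mid\pi_1x_1=\pi_2x_2\}$ is a Smale space. A totally disconnected Smale space is conjugate to a shift of finite type.
\end{thm}

\subsection{Sofic covers and lifts}

The shift is given by $(\sigma y)_i=y_{i+1}$. We use the words sofic and finite type for systems conjugate to such shifts as well. The \emph{predecessor set} of a right-infinite word in a subshift $Y$ is the set of left-infinite words that can precede it in a point of $Y$. A sofic shift has finitely many predecessor sets. Indeed, in a labelled graph presenting $Y$, the predecessor set of a word depends only on the set of vertices at which a path with that label can start.

\begin{definition}
An element $g\in\Aut(X,\varphi)$ is \emph{liftable} if there are a sofic cover $\pi:Y\to X$ and a surjective sliding block code $G:Y\to Y$ with $\pi G=g\pi$.
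\end{definition}

A closed set $X'\subseteq X$ is \emph{locally maximal} if $X'=\bigcap_{n\in\Z}\varphi^nU$ for some neighbourhood $U$ of $X'$.

\begin{lemma}\label{lem:perm}
Suppose $g$ is liftable for $(X,\varphi)$.
\begin{enumerate}
\item If $m\geq1$, $n\in\Z$ and $k\neq0$, then $g^m\varphi^n$ is liftable for $(X,\varphi^k)$.
\item If $g$ induces an automorphism of a factor of $(X,\varphi)$, then that automorphism is liftable.
\item If $X'$ is locally maximal and $gX'=X'$, then $g|_{X'}$ is liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ and $G$ be as in \eqref{eq:lift}. For (1), the system $(Y,\sigma^k)$ is sofic and $G^m\sigma^n$ is a lift. For (2), compose $\pi$ with the factor map. For (3), put $Y'=\pi^{-1}X'$ and choose a clopen set $V$ with $Y'\subseteq V\subseteq\pi^{-1}U$. Then $Y'=\bigcap_n\sigma^nV$ is the intersection of $Y$ with a shift of finite type, so it is sofic. Since $G^{-1}Y'=Y'$ and $G$ is onto, $G$ maps $Y'$ onto itself.
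\end{proof}

\subsection{Nilmanifolds}\label{sec:nil}

Let $M=N/\Gamma$, where $\Gamma$ is a lattice in a simply connected nilpotent Lie group $N$. The \emph{rational Lie algebra} $\fn$ is the $\Q$-span of $\log\Gamma$. Subspaces of $\fn$ are taken over $\Q$. A subalgebra $\fm$ determines a closed subnilmanifold $M_\fm$ through the base point, and an ideal determines a quotient nilmanifold. A central subspace $\ft$ determines a torus $T$ that acts freely on $M$ by translations, and the quotient nilmanifold is then $M/T$.

An \emph{automorphism of the nilmanifold} is a map induced by an automorphism of $N$ preserving $\Gamma$. We use the same letter for its action on $\fn$. Its eigenvalues are algebraic units, and it is \emph{hyperbolic} if none has modulus one. We need two classical facts.

\begin{thm}[\cite{Par}]\label{thm:Parry}
An automorphism of a nilmanifold is ergodic for Haar measure if no eigenvalue of its action on $\fn/[\fn,\fn]$ is a root of unity.
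\end{thm}

\begin{thm}[\cite{Wal}]\label{thm:Walters}
A homeomorphism of a nilmanifold that fixes the base point and commutes with a hyperbolic automorphism is an automorphism of the nilmanifold.
\end{thm}

A hyperbolic automorphism $A$ has finitely many fixed points, and $\Aut(M,A)$ permutes them. So the automorphisms of the nilmanifold commuting with $A$ form a subgroup of finite index in $\Aut(M,A)$.

If $\fm$ is an $A$-invariant subalgebra, then $M_\fm$ is locally maximal. To see this, note that an orbit staying close to $M_\fm$ is close to a pseudo-orbit in $M_\fm$. The restriction of $A$ is hyperbolic, so this pseudo-orbit is shadowed by an orbit in $M_\fm$, and the two orbits coincide by expansiveness. By Lemma \ref{lem:perm}, liftability therefore passes to invariant subnilmanifolds as well as to quotient nilmanifolds.

\subsection{Berend's theorem}

\begin{thm}[{\cite[Theorem 2.1]{Ber}}]\label{thm:Berend}
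Let $\mathcal S$ be a commutative semigroup of surjective endomorphisms of $\T^d$ such that
\begin{enumerate}
\item for some $S\in\mathcal S$, the characteristic polynomial of $S^n$ is irreducible over $\Q$ for all $n\geq1$;
\item on each common eigenvector, some element of $\mathcal S$ has an eigenvalue of modulus greater than one; and
\item $\mathcal S$ contains two multiplicatively independent elements.
\end{enumerate}
Then a proper closed set $Z\subseteq\T^d$ with $SZ\subseteq Z$ for all $S\in\mathcal S$ is finite.
\end{thm}

\section{Critical points of a sofic cover}\label{sec:critical}

Throughout this section, $(X,\varphi)$ is expansive with constant $c$ and $\pi:Y\to X$ is a sofic cover. For $y\in Y$ and $n\in\Z$, put
\[
Y_n(y)=\{y'\in Y\mid y'_i=y_i\text{ for all }i\geq n\}.
\]
These compact sets increase with $n$ and shrink to $\{y\}$ as $n\to-\infty$.

\begin{definition}
A point $y\in Y$ is \emph{$n$-regular} if $W^s_\ep(\pi y)\subseteq\pi(Y_n(y))$ for some $\ep>0$. It is \emph{critical} if it fails to be $n$-regular for some $n\in\Z$. We define
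\[
Z(\pi)=\overline{\bigcup\{\alpha(\pi y)\mid y\text{ is critical}\}}.
\]
\end{definition}

An $n$-regular point is $n'$-regular for every $n'\geq n$.

\begin{lemma}\label{lem:regular}
Suppose $g\in\Aut(X,\varphi)$ and $G$ is a sliding block code with $\pi G=g\pi$. Suppose that $(Gy)_i$ depends only on the coordinates $y_j$ with $j\geq i-r$. If $y$ is $n$-regular, then $Gy$ is $(n+r)$-regular.
\end{lemma}

\begin{proof}
We have $G(Y_n(y))\subseteq Y_{n+r}(Gy)$. If $W^s_\ep(\pi y)\subseteq\pi(Y_n(y))$, then \eqref{eq:balls} gives
\[
W^s_{\ep'}(\pi Gy)\subseteq g\pi(Y_n(y))=\pi G(Y_n(y))\subseteq\pi(Y_{n+r}(Gy)).\qedhere
\]
\end{proof}

Put $\eta=c/2$. Fix $L\geq0$ such that $d(\pi y,\pi z)\leq\eta$ whenever $y$ and $z$ agree on $[-L,L]$. The next lemma is where we use that $Y$ is sofic.

\begin{lemma}\label{lem:nowhere}
The set $Q=\{\pi y\mid y\text{ is not $(-L)$-regular}\}$ is nowhere dense in $X$.
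\end{lemma}

\begin{proof}
The \emph{type} of $y$ is the pair consisting of the word $y_{[-L,L]}$ and the predecessor set of $y_{[-L,\infty)}$. There are finitely many types. It is therefore enough to fix a type $\tau$ and consider the set $Q_\tau$ of images of points of type $\tau$ that are not $(-L)$-regular.

Suppose that the closure of $Q_\tau$ contains a nonempty open set $O$. Choose $y$ of type $\tau$ that is not $(-L)$-regular and has $x=\pi y\in O$. Choose $0<\ep\leq\eta$ with $W^s_\ep(x)\subseteq O$. We obtain a contradiction by showing that $W^s_\ep(x)\subseteq\pi(Y_{-L}(y))$.

Let $x'\in W^s_\ep(x)$. There are points $z^k$ of type $\tau$ with $\pi z^k\to x'$. Let $y^k$ agree with $z^k$ on $(-\infty,-L)$ and with $y$ on $[-L,\infty)$. The predecessor sets are equal, so $y^k\in Y$, and hence $y^k\in Y_{-L}(y)$. The central words are equal, so $y^k$ agrees with $z^k$ on all of $(-\infty,L]$. By the choice of $L$,
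\[
\pi y^k\in W^s_\eta(x)\cap W^u_\eta(\pi z^k).
\]
If $y'\in Y_{-L}(y)$ is a limit point of the $y^k$, then $\pi y'\in W^s_\eta(x)\cap W^u_\eta(x')$. The orbits of $\pi y'$ and $x'$ are thus within $\eta+\ep\leq c$ at all times. Hence $x'=\pi y'$.
\end{proof}

\begin{thm}\label{thm:Z}
The closed $\varphi$-invariant set $Z=Z(\pi)$ has the following properties:
\begin{enumerate}
\item $Z$ is nowhere dense;
\item $g^{-1}Z\subseteq Z$ for every $g\in\Aut(X,\varphi)$ that has a lift to $Y$; and
\item every stable path passes through a point $x$ with $\alpha(x)\subseteq Z$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), suppose $y$ is not $n$-regular. If $\sigma^{-j}y$ is $(-L)$-regular, then Lemma \ref{lem:regular}, with $G=\sigma^j$ and $r=-j$, shows that $y$ is $(-L-j)$-regular. This is impossible once $-L-j\leq n$. So $\varphi^{-j}\pi y\in Q$ for all large $j$. It follows that $Z\subseteq\overline Q$, and Lemma \ref{lem:nowhere} applies.

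For (2), let $G$ be a lift and let $y$ be critical. Since $G$ is onto, $y=Gy'$ for some $y'$. By Lemma \ref{lem:regular}, $y'$ is critical. Thus $g^{-1}\alpha(\pi y)=\alpha(\pi y')\subseteq Z$, and we take closures.

For (3), we show that a stable path $\gamma$ passes through the image of a critical point. Suppose it does not. Choose $y$ with $\pi y=\gamma(0)$. Since $\gamma$ is nonconstant, there is $n$ such that the compact set $K=\pi(Y_n(y))$ does not contain the whole path. Then $\gamma^{-1}K$ is a nonempty proper closed subset of $[0,1]$. If $t\in\gamma^{-1}K$, write $\gamma(t)=\pi y'$ with $y'\in Y_n(y)$. The point $y'$ is not critical and $Y_n(y')=Y_n(y)$, so $W^s_\ep(\gamma(t))\subseteq K$ for some $\ep>0$. As $\gamma$ is continuous for $d^+$, the set $\gamma^{-1}K$ is open. This contradicts the connectedness of $[0,1]$.
\end{proof}

\section{Obstructions to lifting}\label{sec:obstruction}

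We draw two consequences from Theorem \ref{thm:Z} and then combine them in an induction on dimension.

\subsection{Irreducible actions on tori}

\begin{prop}\label{prop:irred}
Let $A,B\in GL_d(\Z)$ commute, with $A$ hyperbolic and $B$ liftable for $(\T^d,A)$. Suppose that no nonzero proper subspace of $\Q^d$ is invariant under both matrices. Then $B^m=A^n$ for some $m\geq1$ and $n\in\Z$.
\end{prop}

\begin{proof}
The algebra $K=\Q[A,B]$ is a number field over which $\Q^d$ has dimension one. Write $a$ and $b$ for the units of $K$ given by $A$ and $B$. Since $a$ is not a root of unity, it suffices to show that $a$ and $b$ are multiplicatively dependent. Suppose they are independent.

The conjugates of $a$ and $b$ generate a finitely generated subgroup of $\C^\times$. Let $k$ be the order of its torsion subgroup. Replace $A$ and $B$ by their $k$th powers, $K$ by $\Q(a^k,b^k)$, and $\Q^d$ by a quotient of dimension one over this field. By Lemma \ref{lem:perm}, the hypotheses still hold. So we may assume that the conjugates of $a$ and $b$ generate a torsion-free group.

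We apply Theorem \ref{thm:Berend} to $\mathcal S=\{A^iB^{-j}\mid i\in\Z,\ j\geq0\}$. Condition (2) holds because $A$ is hyperbolic and $A^{\pm1}\in\mathcal S$. Condition (3) is our assumption. For condition (1), let $\tau\neq\tau'$ be complex embeddings of $K$. The homomorphism
\[
(i,j)\mapsto\tau(a^ib^{-j})/\tau'(a^ib^{-j})
\]
is nontrivial and takes values in a torsion-free group, so its kernel has rank at most one. Choose $(i,j)$ with $j\geq0$ outside all of these finitely many kernels. Its positive multiples also lie outside them. Thus every positive power of $a^ib^{-j}$ has $d$ distinct conjugates, which is condition (1).

Let $\pi$ be a sofic cover to which $B$ lifts. By Theorems \ref{thm:Z} and \ref{thm:Berend}, the set $Z=Z(\pi)$ is finite. Write $\R^d=E^s\oplus E^u$ for the hyperbolic splitting of $A$. If $\alpha(x)\subseteq Z$, then $x$ is backward asymptotic to a point of $Z$, and so lies in the image of $E^u$ translated by that point. Since $E^s\cap E^u=0$, only countably many vectors of $E^s$ project to such points $x$.

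If $\dim E^s\geq2$, some nondegenerate segment in $E^s$ avoids this countable set. Its projection to $\T^d$ is a stable path, contrary to Theorem \ref{thm:Z}(3). Hence $\dim E^s\leq1$. The same argument for $A^{-1}$ gives $\dim E^u\leq1$. Then $K$ has degree at most two, so its unit group has rank at most one. This contradicts the independence of $a$ and $b$.
\end{proof}

\subsection{Central tori}

\begin{prop}\label{prop:central}
Let $A$ be a hyperbolic automorphism of a nilmanifold $M$. Let $\ft\neq0$ be an $A$-invariant central subspace of $\fn$, with associated torus $T$. Let $C$ be an automorphism of the nilmanifold that commutes with $A$, is liftable, and is the identity on $\ft$. Then the set
\[
D=\big\{x\in M\ \big|\ Tx\subseteq\overline{\{C^{-j}x\mid j\geq0\}}\big\}
\]
is nowhere dense.
\end{prop}

\begin{proof}
Let $Z=Z(\pi)$, where $\pi$ is a sofic cover to which $C$ lifts. By Theorem \ref{thm:Parry}, $A$ is ergodic on $M/T$. So there is $x_0\in M$ whose image in $M/T$ has all of $M/T$ as its $\alpha$-limit set.

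The restriction of $A$ to $\ft$ is hyperbolic with determinant $\pm1$. Hence there is a nonzero $v\in\ft\otimes\R$ with $A^nv\to0$ as $n\to+\infty$. The map $s\mapsto\exp(sv)x_0$ is a stable path contained in $Tx_0$. By Theorem \ref{thm:Z}(3), some $x_1\in Tx_0$ has $\alpha(x_1)\subseteq Z$. The set $\alpha(x_1)$ projects onto $M/T$, so $Z$ meets every $T$-orbit.

Since $C$ commutes with the action of $T$, the set $D$ is $T$-invariant. Given $x\in D$, choose $z\in Z\cap Tx$. Then $z\in D$, and Theorem \ref{thm:Z}(2) gives $x\in Tz\subseteq Z$. Thus $D\subseteq Z$, which is nowhere dense.
\end{proof}

\subsection{Splitting the Lie algebra}

\begin{proof}[Proof that (1) implies (3) in Theorem \ref{thm:main}]
By Section \ref{sec:nil} and Lemma \ref{lem:perm}, we may replace $g$ by a positive power $B$ that is an automorphism of the nilmanifold. We use induction on $\dim\fn$, the case $\fn=0$ being trivial.

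Let $\ft$ be a minimal nonzero subspace of the centre of $\fn$ that is invariant under $A$ and $B$, and let $T$ be the associated torus. The restriction of $B$ to $M_\ft$ is liftable, so Proposition \ref{prop:irred} applies to it. The induction hypothesis applies to $M/T$. Taking a common exponent $m\geq1$ and grouping summands, we obtain distinct integers $n_0,\dots,n_r$ and a decomposition into $A$-invariant ideals
\[
\fn/\ft=\bar\fn_0\oplus\bar\fn_1\oplus\dots\oplus\bar\fn_r
\]
such that $B^m=A^{n_0}$ on $\ft$ and $B^m=A^{n_i}$ on $\bar\fn_i$. We allow $\bar\fn_0=0$ and $r=0$.

Put $C=B^mA^{-n_0}$, which is liftable. It is the identity on $\ft$ and on $\bar\fn_0$, and it is hyperbolic on $\bar\fh=\bar\fn_1\oplus\dots\oplus\bar\fn_r$. Therefore, as vector spaces,
\[
\fn=\fn_0\oplus\fh,\qquad\text{where }\fn_0=\ker(C-1)^2\text{ and }\fh=\im(C-1)^2.
\]
Both summands are invariant under $A$ and $B$. The space $\fn_0$ is the preimage of $\bar\fn_0$, and $\fh$ maps isomorphically onto $\bar\fh$. We proceed in three steps.

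\smallskip
\emph{Step 1: $C$ is the identity on $\fn_0$.} The map $R=(C-1)|_{\fn_0}$ takes values in $\ft$ and vanishes on $\ft$. If $R\neq0$, then $\im R=\ft$ by minimality. For $u\in\fn_0\otimes\R$ we have $C^{-j}u=u-jRu$. Since $\ft$ is central,
\[
C^{-j}(\exp(u)\Gamma)=\exp(-jRu)\exp(u)\Gamma.
\]
As $R$ is onto, for almost every $u$ the positive powers of $\exp(-Ru)$ are dense in $T$. The set $D$ of Proposition \ref{prop:central}, formed in the nilmanifold $M_{\fn_0}$, is then dense. This is a contradiction.

\smallskip
\emph{Step 2: $[\fn_0,\fh]=0$.} Let $u\in\fn_0$ and $v\in\fh$. The ideals $\bar\fn_0$ and $\bar\fh$ commute, so $[u,v]\in\ft$. By Step 1, $[u,v]=C[u,v]=[u,Cv]$. Thus $u$ commutes with $(C-1)\fh=\fh$.

\smallskip
\emph{Step 3: $\fh$ is a subalgebra.} The space $\fm=\fh\oplus\ft$ is the preimage of $\bar\fh$, so it is a subalgebra. Its derived algebra is $C$-invariant, and $C$ has no eigenvalue in common on $\fh$ and $\ft$. Hence
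\[
[\fm,\fm]=([\fm,\fm]\cap\fh)\oplus([\fm,\fm]\cap\ft).
\]
If the second summand is nonzero, it equals $\ft$ by minimality. Then $C$ is hyperbolic on $\fm/[\fm,\fm]$. By Theorem \ref{thm:Parry}, almost every point of $M_\fm$ has a dense backward $C$-orbit in $M_\fm$. This contradicts Proposition \ref{prop:central} for $M_\fm$. So $[\fh,\fh]\subseteq[\fm,\fm]\subseteq\fh$.

\smallskip
By Steps 2 and 3, $\fn=\fn_0\oplus\fh$ is a direct sum of ideals. The projection $\fh\to\bar\fh$ is an isomorphism of Lie algebras commuting with $A$ and $B$. For $i\geq1$, let $\fn_i\subseteq\fh$ correspond to $\bar\fn_i$. Then $\fn=\fn_0\oplus\dots\oplus\fn_r$ is a sum of $A$-invariant ideals and $B^m=A^{n_i}$ on each $\fn_i$.
\end{proof}

\section{Constructing lifts}\label{sec:construction}

\subsection{Fibre products of Markov covers}

We prove the converse for a group of automorphisms, as this is needed for Theorem \ref{thm:tori}.

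\begin{prop}\label{prop:construct}
Let $A$ be a hyperbolic automorphism of $M$, and let $\fn=\fn_1\oplus\dots\oplus\fn_r$ be a decomposition into $A$-invariant ideals. Suppose $\mathcal G\leq\Aut(M,A)$ has a subgroup $\mathcal H$ of finite index whose elements are automorphisms of the nilmanifold acting on each $\fn_i$ as a power of $A$. Then there is a finite-to-one, almost one-to-one cover of $(M,A)$ by an irreducible shift of finite type to which every element of $\mathcal G$ lifts as an automorphism.
\end{prop}

\begin{proof}
Let $q_i:M\to M_i$ be the quotient by the ideal $\bigoplus_{j\neq i}\fn_j$. The map $(q_1,\dots,q_r):M\to\prod_iM_i$ is a finite covering. Choose covers $\pi_i:\Sigma_i\to M_i$ as in Theorem \ref{thm:Bowen}, and write $\mathcal G$ as a disjoint union $\mathcal Hg_1\cup\dots\cup\mathcal Hg_l$. Define
\[
\Sigma=\big\{(x,(y_{ik}))\ \big|\ x\in M,\ y_{ik}\in\Sigma_i,\ \pi_i(y_{ik})=q_i(g_kx)\text{ for all }i,k\big\},
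\]
with the diagonal dynamics. This is a fibre product of Smale spaces. The projection that forgets $x$ has finite fibres and totally disconnected image, so $\Sigma$ is totally disconnected. By Theorem \ref{thm:fibre}, it is a shift of finite type. The projection $\pi:\Sigma\to M$ is onto and finite-to-one. It is almost one-to-one because the maps $q_ig_k$ are continuous and open, so that preimages of residual sets under them are residual.

Let $g\in\mathcal G$. Write $g_kg=h_kg_{k'}$, where $h_k\in\mathcal H$ and $k\mapsto k'$ is a permutation. Choose integers $n_{ik}$ such that $h_k$ induces $A^{n_{ik}}$ on $M_i$. Then
\[
q_i(g_kgx)=A^{n_{ik}}q_i(g_{k'}x).
\]
It follows that $(x,(y_{ik}))$ belongs to $\Sigma$ if and only if
\[
G(x,(y_{ik}))=\big(gx,(\sigma^{n_{ik}}y_{ik'})\big)
\]
does. So $G$ is an automorphism of $\Sigma$ lifting $g$.

It remains to arrange irreducibility. Take a point of $M$ whose $\omega$-limit set is $M$. The $\omega$-limit set of any of its preimages lies in one irreducible component $\Sigma'$ of $\Sigma$, and so $\pi\Sigma'=M$. Distinct components are disjoint and some point of $M$ has only one preimage. Hence no other component maps onto $M$. Each $G$ permutes the components that map onto $M$, so it preserves $\Sigma'$. The restriction of $\pi$ to $\Sigma'$ is the required cover.
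\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Proposition \ref{prop:construct}, with $\mathcal G=\langle g\rangle$ and $\mathcal H=\langle g^m\rangle$, shows that (3) implies (2). It is immediate that (2) implies (1).
\end{proof}

\subsection{Infra-nilmanifolds}

Let $f$ be an Anosov diffeomorphism of an infra-nilmanifold $P$, and let $g\in\Aut(P,f)$. The Fitting subgroup of $\pi_1(P)$ is characteristic and defines a finite covering $p:M\to P$ by a nilmanifold. So $f$ and $g$ are covered by homeomorphisms $\hat f$ and $\hat g$ of $M$. Conjugation by $\hat g$ permutes the finitely many maps covering $f$, so $\hat g^k$ commutes with $\hat f$ for some $k\geq1$. By \cite{Fra,Man}, we may identify $\hat f$ with a hyperbolic automorphism.

\begin{cor}\label{cor:infra}
With this notation, $g$ is liftable for $(P,f)$ if and only if $\hat g^k$ satisfies condition \textup{(3)} of Theorem \ref{thm:main} with $A=\hat f$.
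\end{cor}

\begin{proof}
Suppose $G$ lifts $g$ to $\pi:Y\to P$. The system $\hat Y=\{(y,x)\in Y\times M\mid\pi y=px\}$ is expansive and totally disconnected, so it is a subshift. Replacing $Y$ by a shift of finite type covering it and applying Theorem \ref{thm:fibre}, we see that $\hat Y$ is sofic. The map $(y,x)\mapsto(G^ky,\hat g^kx)$ takes $\hat Y$ onto itself and lifts $\hat g^k$. Theorem \ref{thm:main} gives condition (3).

Conversely, suppose $G$ lifts $\hat g^k$ to $\pi:Y\to M$. Cover $P$ by the disjoint union $Y\times\{0,\dots,k-1\}$, using the map $(y,j)\mapsto g^jp\pi y$. A lift of $g$ is given by $(y,j)\mapsto(y,j+1)$ for $j<k-1$ and $(y,k-1)\mapsto(Gy,0)$.
\end{proof}

\section{Canonical covers and examples}\label{sec:canonical}

\subsection{Canonical covers of toral automorphisms}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Let $A\in GL_d(\Z)$ be hyperbolic. Suppose first that its characteristic polynomial has a repeated factor. Then some nonzero nilpotent rational matrix $R$ commutes with $A$. Indeed, if $A$ is not semisimple we take its nilpotent part. Otherwise the centralizer of $A$ has a direct factor that is a matrix algebra of size at least two over a field. We may scale $R$ to be integral, so that $I+R\in GL_d(\Z)$. If $(I+R)^m=A^n$ on a nonzero invariant subspace, then $n=0$ by hyperbolicity. Since $I+R$ has infinite order, it fails condition (3) of Theorem \ref{thm:main}. So there is no canonical cover.

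Now suppose that the characteristic polynomial is square-free. The centralizer of $A$ in $M_d(\Q)$ is a product $K_1\times\dots\times K_r$ of number fields. Correspondingly, $\Q^d=V_1\oplus\dots\oplus V_r$ and $A=(a_1,\dots,a_r)$. The centralizer $\mathcal U$ of $A$ in $GL_d(\Z)$ is the unit group of an order, so it has finite index in $\prod_i\mathcal O_{K_i}^\times$. By Section \ref{sec:nil}, it also has finite index in $\Aut(\T^d,A)$. Each $\mathcal O_{K_i}^\times$ has positive rank, since $a_i$ is not a root of unity.

If some $\mathcal O_{K_i}^\times$ has rank at least two, there is $B\in\mathcal U$ whose $i$th coordinate is multiplicatively independent of $a_i$. This $B$ fails condition (3), and again there is no canonical cover. If all the ranks are one, then $\mathcal H=\mathcal U\cap\prod_ia_i^\Z$ has finite index in $\Aut(\T^d,A)$, and Proposition \ref{prop:construct} gives a canonical cover. By Dirichlet's unit theorem, the rank is one exactly for real quadratic fields, cubic fields with one real embedding, and totally complex quartic fields. A quadratic factor of the characteristic polynomial of $A$ always has real roots, which completes the proof.
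\end{proof}

\begin{example}
Let $A$ be the companion matrix of $t^3-3t-1$. Its eigenvalues are approximately $1.88$, $-1.53$ and $-0.35$. The matrix $B=A+I$ belongs to $GL_3(\Z)$. It expands the first eigenline and contracts the second, while $A$ expands both. Thus no positive power of $B$ is a power of $A$. The polynomial is irreducible, so Theorem \ref{thm:main} shows that $B$ lifts to no sofic cover of $(\T^3,A)$.
\end{example}

\begin{example}\label{ex:shear}
Let $A$ be a hyperbolic automorphism of $\T^2$ and consider $A\times A$. The involutions $(x,y)\mapsto(x,-y)$ and $(x,y)\mapsto(x,x-y)$ are liftable, but their composition $(x,y)\mapsto(x,x+y)$ is not. So the liftable automorphisms do not form a group, and no sofic cover admits lifts of both involutions.
\end{example}

\begin{example}\label{ex:BS}
The upper unitriangular $3\times3$ matrices over $\Z[\sqrt3]$ form a lattice in the product of two real Heisenberg groups. This gives the nilmanifold of Borel and Smale \cite{Sma}. Let $\lambda=2+\sqrt3$. In the matrix entries $(x,y,z)$, with $z$ central, put
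\[
A(x,y,z)=(\lambda x,\lambda y,\lambda^2z),\qquad B(x,y,z)=(\lambda x,y,\lambda z).
\]
The map $B$ is liftable on the central torus and on the quotient torus. It is not liftable on the nilmanifold. Indeed, for each $m\geq1$ the space $\ker(B^m-A^m)$ is the $x$-direction, which is not an ideal, whereas condition (3) would make it a sum of ideals.
\end{example}

\subsection{The role of the hypotheses}

The obstruction disappears if we drop either the surjectivity of the lift or the assumption that the cover is sofic.

\begin{prop}\label{prop:sharp}
Every Smale space $(X,\varphi)$ has a cover $\pi:\Sigma\to X$ by a shift of finite type with the following property. For each $g\in\Aut(X,\varphi)$ there is a sliding block code $G:\Sigma\to\Sigma$ with $\pi G=g\pi$. For any such $G$, the subshift $Y=\bigcap_{n\geq0}G^n\Sigma$ satisfies $GY=Y$ and $\pi Y=X$.
\end{prop}

\begin{proof}
We use the standard coding by pseudo-orbits. Choose $0<\delta\leq c/2$ such that every $\delta$-pseudo-orbit is $c/2$-shadowed. Choose $0<\eta\leq\delta/2$ such that $d(x,x')<\eta$ implies $d(\varphi x,\varphi x')\leq\delta/2$. Let $F\subseteq X$ be a finite set whose open $\eta$-balls cover $X$. The $\delta$-pseudo-orbits in $F^\Z$ form a shift of finite type $\Sigma$. Sending each to its unique shadowing point defines a continuous equivariant map $\pi$. A sequence in $F^\Z$ that stays at distance less than $\eta$ from the orbit of $x$ belongs to $\Sigma$ and maps to $x$. In particular, $\pi$ is onto.

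Choose a locally constant map $\theta:\Sigma\to F$ with $d(\theta(y),g\pi y)<\eta$, and put $(Gy)_n=\theta(\sigma^ny)$. By the last observation, $Gy\in\Sigma$ and $\pi Gy=g\pi y$. The compact sets $G^n\Sigma$ decrease and each maps onto $X$, which gives the statements about $Y$.
\end{proof}

In particular, if $g$ fails condition (3) of Theorem \ref{thm:main}, then the limit set $Y$ of such a cellular automaton $G$ is never sofic.

\section{Outlook: Other covers and other spaces}\label{sec:outlook}

We leave two questions open.
\begin{enumerate}
\item Proposition \ref{prop:sharp} lifts every automorphism of a Smale space to a surjective endomorphism of a subshift. We do not know whether the subshift can be chosen so that the lift is invertible.
\item Theorem \ref{thm:Z} holds for every finitely presented system, but our classification concerns manifolds. Solenoids behave differently, as multiplication by $2$ in base $6$ shows: an interval can be disconnected by a countable set, and a Cantor set contains no stable path. It would be interesting to find an intrinsic criterion for liftability that applies to all Smale spaces.
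\end{enumerate}

\end{document}
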